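# A short proof of the large deviation principle for sample covariance matrices with stretched exponential tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groux proved a large deviation principle at speed $n^{1+\alpha/2}$ for the spectral measure of a sample covariance matrix whose entries have tails $e^{-(a+o(1))t^\alpha}$, with $0<\alpha<2$. We give a short proof. The matrix is split exactly into a bounded part and a sparse part with integer entries. The sparse part has so few likely values that a union bound lets us treat it as deterministic, and both large deviation bounds follow directly. We need no hypothesis on the signs of the entries. We also prove Groux's quantitative asymptotic freeness theorem in a stronger form.

## 1. Introduction

### The results

Let $\mathcal P$ be the space of probability measures on $\mathbb R_+$ with the weak topology, and let $G_\mu(z)=\int (z-x)^{-1}d\mu(x)$. For a real $n\times p$ matrix $M$, let $\mu_M\in\mathcal P$ be the empirical eigenvalue distribution of $MM^{\mathsf T}/p$. Put $c_n=n/p$ and, for $c>0$,
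$$\mathcal P_c=\{\nu\in\mathcal P:\ \nu(\{0\})\ge 1-1/c\}.$$

For $\nu\in\mathcal P_c$, let $F(\nu)=(\sqrt\nu\boxplus_c\sqrt{\mu_{\mathrm{MP},c}})^2$ be the rectangular free convolution of $\nu$ with the Marchenko–Pastur law [BG, DS]. This is the probability measure whose transform $G=G_{F(\nu)}(z)$ satisfies
$$G=(1-cG)\,G_\nu\big(z(1-cG)^2-(1-c)(1-cG)\big). \tag{1}$$
We use (1) only as the definition of $F$, and only at $z=w^2$ with $\operatorname{Im}w$ large.

**Theorem 1.** *Let $\alpha\in(0,2)$ and $a\in(0,\infty]$. Let $\xi$ be a real random variable of variance $1$ with*
$$\lim_{t\to\infty}-t^{-\alpha}\log\mathbb P(|\xi|\ge t)=a. \tag{2}$$
*Let $X$ be an $n\times p$ matrix of independent copies of $\xi$, where $c_n\to c\in(0,\infty)$. Then $\mu_X$ satisfies the large deviation principle (LDP) in $\mathcal P$ with speed $n^{1+\alpha/2}$ and good rate function*
$$J(\mu)=\begin{cases}a\,c^{-\alpha/2}\displaystyle\int x^{\alpha/2}\,d\nu(x)&\text{if }\mu=F(\nu)\text{ with }\nu\in\mathcal P_c,\\ \infty&\text{otherwise.}\end{cases}$$
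*Here $\infty\cdot0=0$.*

**Theorem 2.** *Let $L\ge1$ and $c,c_n\le L$. Let $Y$ be an $n\times p$ matrix with real i.i.d. entries of variance $1$, and let $M$ be any deterministic real $n\times p$ matrix. If $\operatorname{Im}z>\max(144L^2,|\operatorname{Re}z|)$, then*
$$\big|\mathbb E\,G_{\mu_{Y+M}}(z)-G_{F(\mu_M)}(z)\big|\le C_L\frac{\mathbb E|Y_{11}-\mathbb EY_{11}|^3}{\sqrt n}+|c_n-c|,$$
*where $C_L$ depends only on $L$.*

If $\mu_M\notin\mathcal P_c$, then $G_{F(\mu_M)}$ stands for the solution of (1) constructed in Section 2.

### Previous work

Theorem 1 is due to Groux [G, Theorem 1.7], under the additional assumption that the sign and modulus of $\xi$ are independent when $|\xi|$ is large. He also proved a version of Theorem 2 [G, Theorem 1.6]. It requires a fourth moment, and its error grows with the Hilbert–Schmidt norm of $M$.

His proof of the LDP, the only one I know in this generality, follows the proof of Bordenave and Caputo [BC] for Wigner matrices:

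1. The entries are split into four ranges, two of which are shown to be negligible.
2. The other two ranges are decoupled by conditioning and resampling, and the concentration theorem of [GZ] is applied.
3. The freeness bound is proved for Gaussian entries and extended by interpolation.
4. A separate LDP is proved for the large entries and transferred by two contractions.

Augeri [A] gave a different approach to the Wigner theorem, for entries with density exactly proportional to $e^{-a|x|^\alpha}$. She combines sharp deviation inequalities for that density with a deterministic equivalent, which is made uniform over an $\ell^\alpha$ ball of translations by chaining.

### What is new

We cut the entries at one level and round the large ones to integers. This gives an exact decomposition $X=B+S$, where $B$ has entries of polylogarithmic size.

Outside a negligible event, $S$ takes at most $\exp(n^{1+\alpha/2+o(1)})$ values. For each fixed $M$, the measure $\mu_{B+M}$ is close to $F(\mu_M)$ except with probability $\exp(-n^{2-o(1)})$. A union bound therefore allows the choice $M=S$, although $B$ and $S$ are dependent. No entries are discarded, and no coupling, chaining or auxiliary LDP is needed.

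Several ingredients are borrowed. The truncation level, the use of Schatten's inequality and the planting of a diagonal come from [BC, G]. Uniformity over translations is the viewpoint of [A]. Theorem 2 is proved by the resolvent expansion of [KKP], applied to the usual symmetric linearization. Such methods are known to accommodate a deterministic mean in much more general models [HKR, BvH]. Here one Taylor expansion suffices, with no Gaussian comparison.

### Tools

Besides basic analysis and linear algebra, we use two standard inequalities. Let $g$ be a function of a vector $Y=(Y_e)$ with independent coordinates.

- **Efron–Stein.** If $Y^{(e)}$ is $Y$ with coordinate $e$ independently resampled, then
$$\mathbb E|g(Y)-\mathbb Eg(Y)|^2\le\tfrac12\sum_e\mathbb E|g(Y)-g(Y^{(e)})|^2.$$
- **Its exponential version** [BLM, Corollary 3]. Suppose that $g$ is real and $Y$ takes values in a cube. Suppose also that $\sum_e\sup_{y'}|g(y)-g(y')|^2\le V$ for every $y$ in the cube, where the $e$-th supremum is over points $y'$ of the cube differing from $y$ only at $e$. Then
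$$\mathbb P(|g(Y)-\mathbb Eg(Y)|>t)\le2e^{-t^2/(4V)}.$$

We use three matrix facts without comment. The first is $|\operatorname{Tr}A|\le\operatorname{rank}(A)\|A\|$. The second is the resolvent identity $A^{-1}-B^{-1}=B^{-1}(B-A)A^{-1}$. The third is that $\|(D-H)^{-1}\|\le1/\eta$ when $H$ is real symmetric and $D$ is diagonal with all $\operatorname{Im}D_{ii}\ge\eta>0$.

## 2. The limiting equation

Fix $L\ge1$ with $c,c_n\le L$. Throughout, $\operatorname{Im}w\ge4L$. For $\mu\in\mathcal P$, set
$$u_\mu(w)=wG_\mu(w^2)=\frac12\int\Big(\frac1{w-\sqrt x}+\frac1{w+\sqrt x}\Big)d\mu(x).$$
Then $|u_\mu(w)|\le1$.

Put $\zeta_k=i(4L+1/k)$ for $k\ge1$. In $\mathcal P$, we have $\mu_j\to\mu$ if and only if $u_{\mu_j}(\zeta_k)\to u_\mu(\zeta_k)$ for every $k$. Indeed, in the latter case every vague limit point has the same transform as $\mu$, by the identity theorem.

For $|u|\le1$, $0<\gamma\le L$ and $\nu\in\mathcal P$, define
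$$w_1=w-\gamma u-\frac{1-\gamma}{w},\qquad w_2=w-\gamma u,\qquad \Psi_{\nu,\gamma}(u)=\int\frac{w_2}{w_1w_2-x}\,d\nu(x). \tag{3}$$
With $z=w^2$ and $u=wG$, equation (1) reads $u=\Psi_{\nu,c}(u)$.

The integrand in (3) is the upper left entry of
$$\begin{pmatrix}w_1&-\sqrt x\\-\sqrt x&w_2\end{pmatrix}^{-1}.$$
This matrix has norm at most $1/(2L)$, because $\operatorname{Im}w_1,\operatorname{Im}w_2\ge2L$. Hence $|\Psi_{\nu,\gamma}|\le1/2$, and
$$|\Psi_{\nu,\gamma}(u)-\Psi_{\nu,\gamma'}(u')|\le\frac{L|u-u'|+2|\gamma-\gamma'|}{4L^2}\le\frac{|u-u'|+|\gamma-\gamma'|}2 .$$
So $\Psi_{\nu,c}$ has a unique fixed point $U_\nu(w)$ in the closed unit disc. Every $u$ in that disc satisfies
$$|u-U_\nu(w)|\le2|u-\Psi_{\nu,\gamma}(u)|+|\gamma-c|. \tag{4}$$
In particular, $U_\nu=u_{F(\nu)}$ for $\nu\in\mathcal P_c$.

**Lemma 3.** *For each $w$, the map $\nu\mapsto U_\nu(w)$ is continuous on $\mathcal P$. The map $F$ is continuous and injective on $\mathcal P_c$.*

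*Proof.* If $\nu_j\to\nu$, then (4) gives
$$|U_\nu-U_{\nu_j}|\le2|\Psi_{\nu,c}(U_\nu)-\Psi_{\nu_j,c}(U_\nu)|\to0,$$
since the integrand in (3) is bounded and continuous. Continuity of $F$ follows.

If $F(\nu)=F(\nu')$, then $G_\nu$ and $G_{\nu'}$ agree at the points $w_1w_2\in\mathbb C\setminus\mathbb R_+$ obtained from $\gamma=c$ and $u=u_{F(\nu)}(w)$. As $w$ varies, these points form an unbounded connected set. The identity theorem gives $\nu=\nu'$. ∎

## 3. Adding a deterministic matrix

For a real $n\times p$ matrix $Z$, put
$$H(Z)=\frac1{\sqrt p}\begin{pmatrix}0&Z\\Z^{\mathsf T}&0\end{pmatrix},\qquad R=(w-H(Z))^{-1},\qquad \Pi=\begin{pmatrix}I_n&0\\0&0\end{pmatrix}.$$
Then $R=R^{\mathsf T}$ and $\|R\|\le1$. The diagonal blocks of $R$ are $w(w^2-ZZ^{\mathsf T}/p)^{-1}$ and $w(w^2-Z^{\mathsf T}Z/p)^{-1}$. Writing $f=f_w(Z)=u_{\mu_Z}(w)$, we obtain
$$\operatorname{Tr}\Pi R=nf,\qquad \operatorname{Tr}(I-\Pi)R=nf+\frac{p-n}{w}. \tag{5}$$

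For $e=(i,j)$, let $\partial_e=\partial/\partial Z_{ij}$. Let $E_e$ have ones at $(i,n+j)$ and $(n+j,i)$ and zeros elsewhere. It has norm $1$ and rank $2$, and
$$\partial_eR=p^{-1/2}RE_eR,\qquad \partial_e^2R=2p^{-1}RE_eRE_eR. \tag{6}$$
Thus $\partial_ef=2(R\Pi R)_{i,n+j}/(n\sqrt p)$. Since $\|R\Pi R\|_{\mathrm{HS}}^2\le n$, we get, for every $Z$,
$$|\partial_ef|\le\frac2{n\sqrt p},\qquad \sum_e|\partial_ef|^2\le\frac4{np},\qquad |\partial_e^2f|\le\frac4{np}. \tag{7}$$

**Lemma 4.** *Let $Y$ have real i.i.d. entries with variance $\sigma^2$, and suppose that $\beta=1+\mathbb E|Y_{11}-\mathbb EY_{11}|^3$ is finite. Let $M$ be any deterministic real matrix of the same size.*

*(a) We have*
$$|\mathbb Ef_w(Y+M)-U_{\mu_M}(w)|\le C_L\Big(\frac\beta{\sqrt n}+|\sigma^2-1|\Big)+|c_n-c|.$$

*(b) If $|Y_{11}|\le K$ with $K\ge1$, and $w$ is purely imaginary, then*
$$\mathbb P\big(|f_w(Y+M)-\mathbb Ef_w(Y+M)|>t\big)\le2\exp\Big(-\frac{np\,t^2}{640K^4}\Big).$$

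*Proof of (a).* Centring $Y$ changes $H$, and hence $R$, by a matrix of rank at most $2$. It therefore changes $f$ by at most $4/n$, so we may assume $\mathbb EY_{11}=0$.

Evaluate $R$ and $f$ at $Y+M$, and let $u=\mathbb Ef$. Define the deterministic matrices
$$\Sigma=c_nuI+\frac{1-c_n}{w}\Pi,\qquad Q=(w-\Sigma-H(M))^{-1},\qquad T=\Pi Q.$$
Here $w-\Sigma=\operatorname{diag}(w_1I_n,w_2I_p)$, with $w_1,w_2$ given by (3) for $\gamma=c_n$. So $\|T\|\le1$ and $\operatorname{rank}T\le n$. Block inversion gives $\operatorname{Tr}T=n\Psi_{\mu_M,c_n}(u)$. Since $R-Q=Q(H(Y)-\Sigma)R$,
$$u-\Psi_{\mu_M,c_n}(u)=\frac1n\mathbb E\operatorname{Tr}\big[T(H(Y)-\Sigma)R\big]. \tag{8}$$

Let $\varphi$ be a function of one variable with bounded first and second derivatives. Taylor's formula at $0$, applied to $\varphi$ and to $\varphi'$, gives
$$|\mathbb E\,Y_e\varphi(Y_e)-\mathbb E\varphi'(Y_e)|\le|\sigma^2-1|\,\|\varphi'\|_\infty+2\beta\|\varphi''\|_\infty.$$
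Apply this, with the other entries held fixed, to $\varphi=\operatorname{Tr}(TE_eR)$. By (6), $\|\varphi'\|_\infty\le2/\sqrt p$ and $\|\varphi''\|_\infty\le4/p$. Since $H(Y)=p^{-1/2}\sum_eY_eE_e$, summing over the $np$ entries gives
$$\Big|\frac1n\mathbb E\operatorname{Tr}\Big[T\Big(H(Y)-\frac1p\sum_eE_eRE_e\Big)R\Big]\Big|\le2|\sigma^2-1|+\frac{8\beta}{\sqrt p}. \tag{9}$$

Let $R^\circ$ be $R$ with its two diagonal blocks replaced by zero, so that $\|R^\circ\|\le1$. Direct multiplication and the symmetry of $R$ give
$$\sum_eE_eRE_e=\operatorname{Tr}[(I-\Pi)R]\,\Pi+\operatorname{Tr}[\Pi R]\,(I-\Pi)+R^\circ.$$
By (5), this says that
$$\frac1p\sum_eE_eRE_e-\Sigma=c_n(f-u)I+\frac1pR^\circ. \tag{10}$$

Efron–Stein and the first bound in (7) give $\mathbb E|f-u|^2\le4\sigma^2/n$. Combining this with (8), (9) and (10),
$$|u-\Psi_{\mu_M,c_n}(u)|\le2|\sigma^2-1|+\frac{8\beta}{\sqrt p}+\frac{2c_n\sigma}{\sqrt n}+\frac1p.$$
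Since $\sigma\le\beta$ and $p\ge n/L$, the claim follows from (4).

*Proof of (b).* By Taylor's formula and (7), changing entry $e$ by at most $2K$ changes $f$ by at most $2K|\partial_ef|+8K^2/(np)$, where the derivative is taken at the original matrix. By (7) again, the sum over $e$ of the squares of these bounds is at most $160K^4/(np)$. The function $if$ is real when $w$ is imaginary, so the exponential Efron–Stein inequality applies. ∎

**Proof of Theorem 2.** Let $w$ be the square root of $z$ in the upper half-plane. Then $\operatorname{Im}w\ge12L\sin(\pi/8)>4L$. Apply Lemma 4(a) and divide by $|w|\ge1$. Since $\sigma=1$, we have $\beta\le2\mathbb E|Y_{11}-\mathbb EY_{11}|^3$. ∎

## 4. Proof of Theorem 1

Set
$$v=np^{\alpha/2},\qquad m(\nu)=\int x^{\alpha/2}d\nu(x),\qquad W(M)=\sum_{i,j}|M_{ij}|^\alpha.$$
Since $v\sim c^{-\alpha/2}n^{1+\alpha/2}$, we must prove the LDP at speed $v$ with rate $a\,m(\nu)$ at $F(\nu)$.

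The sets $\{m\le r\}$ are compact in $\mathcal P$, and $\mathcal P_c$ is closed. By Lemma 3, $J$ is therefore well defined and has compact level sets.

### The decomposition

Let $n\ge3$ and $K=(\log n)^{2/\alpha}$. Write $[x]$ for $x$ rounded towards zero to an integer, and define
$$S_{ij}=[X_{ij}]\,\mathbf 1_{\{|X_{ij}|>K\}},\qquad B=X-S.$$
The entries of $B$ are i.i.d., and $|B_{ij}|\le\min(K,|X_{ij}|)$. By (2), $\xi$ has all moments. Hence the entries of $B$ have bounded third moments, and their variance tends to $1$ by dominated convergence. Lemma 4(a) gives
$$\sup_M\ \sup_k\ |\mathbb Ef_{\zeta_k}(B+M)-U_{\mu_M}(\zeta_k)|\to0. \tag{11}$$

We need two facts about $S$. First, take $0<b<b'<a$. By (2), $\mathbb Ee^{b'|\xi|^\alpha}<\infty$, and so
$$\mathbb Ee^{b|S_{11}|^\alpha}\le1+e^{-(b'-b)(\log n)^2}\,\mathbb Ee^{b'|\xi|^\alpha}=1+o\Big(\frac1{np}\Big).$$
Independence and Markov's inequality give, for large $n$,
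$$\mathbb P(W(S)\ge t)\le2e^{-bt}\qquad\text{for all }t\ge0. \tag{12}$$

Second, Jensen's inequality gives $(A^{\alpha/2})_{ii}\le(A_{ii})^{\alpha/2}$ for positive semidefinite $A$. Taking $A=SS^{\mathsf T}$ yields Schatten's inequality
$$m(\mu_S)\le\frac1v\sum_i\Big(\sum_jS_{ij}^2\Big)^{\alpha/2}\le\frac{W(S)}v. \tag{13}$$

### The union bound

**Lemma 5.** *There are events $\Omega_n$ with $v^{-1}\log\mathbb P(\Omega_n^c)\to-\infty$ and the following property. Along any subsequence of $n$, choose any realizations of $X$ in $\Omega_n$. If $\mu_S\to\nu$ for these realizations, then $\nu\in\mathcal P_c$ and $\mu_X\to F(\nu)$.*

*Proof.* Let $N=\lceil v\log n\rceil$, and let $\mathcal M$ be the set of integer $n\times p$ matrices $M$ with $W(M)\le N$. Such a matrix has at most $N$ nonzero entries, each of modulus at most $N^{1/\alpha}$. Therefore
$$|\mathcal M|\le(3npN^{1/\alpha})^N=\exp\big(O(v\log^2n)\big).$$

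Let $\Omega_n$ be the event that $S\in\mathcal M$ and
$$|f_{\zeta_k}(B+M)-\mathbb Ef_{\zeta_k}(B+M)|\le\frac1{\log n}\qquad\text{for all }M\in\mathcal M\text{ and }k\le n.$$
By (12) and Lemma 4(b),
$$\mathbb P(\Omega_n^c)\le2e^{-bN}+2n|\mathcal M|\exp\Big(-\frac{np}{640K^4\log^2n}\Big).$$
The ratio $np/v=p^{1-\alpha/2}$ grows faster than every power of $\log n$. Hence $v^{-1}\log\mathbb P(\Omega_n^c)\to-\infty$.

On $\Omega_n$ the estimate holds for all $M\in\mathcal M$, and in particular for the realized value of $S$. Together with (11), this gives
$$u_{\mu_X}(\zeta_k)-U_{\mu_S}(\zeta_k)\to0$$
for each $k$, uniformly on $\Omega_n$.

Now suppose that $\mu_S\to\nu$. Since $\operatorname{rank}S\le p$, we have $\nu(\{0\})\ge\limsup\mu_S(\{0\})\ge1-1/c$. By Lemma 3, $u_{\mu_X}(\zeta_k)\to U_\nu(\zeta_k)=u_{F(\nu)}(\zeta_k)$ for every $k$. Thus $\mu_X\to F(\nu)$. ∎

### The upper bound

Let $\mathcal A\subset\mathcal P$ be closed, and put
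$$r_*=\inf\{m(\nu):\nu\in\mathcal P_c,\ F(\nu)\in\mathcal A\}.$$
If $r_*$ is finite, it is attained by compactness. So $\inf_{\mathcal A}J=c^{-\alpha/2}ar_*$, also when $a=\infty$. There is nothing to prove if $r_*=0$. Otherwise, fix $0<r<r_*$.

For large $n$,
$$\Omega_n\cap\{\mu_X\in\mathcal A\}\subset\{W(S)\ge rv\}.$$
If not, (13) gives a subsequence of realizations in $\Omega_n$ with $\mu_X\in\mathcal A$ and $m(\mu_S)\le r$. Along a further subsequence, $\mu_S\to\nu$ with $m(\nu)\le r$. Lemma 5 gives $\nu\in\mathcal P_c$ and $F(\nu)\in\mathcal A$, which contradicts $r<r_*$.

By (12), it follows that $\mathbb P(\mu_X\in\mathcal A)\le\mathbb P(\Omega_n^c)+2e^{-brv}$ for large $n$. Letting $n\to\infty$, and then $b\uparrow a$ and $r\uparrow r_*$, we obtain
$$\limsup_{n\to\infty}\frac1v\log\mathbb P(\mu_X\in\mathcal A)\le-ar_*.$$

### The lower bound

Let $\mathcal O\subset\mathcal P$ be open. Let $\nu\in\mathcal P_c$ satisfy $F(\nu)\in\mathcal O$ and $a\,m(\nu)<\infty$. We must show that
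$$\liminf_{n\to\infty}\frac1v\log\mathbb P(\mu_X\in\mathcal O)\ge-a\,m(\nu). \tag{14}$$
The images of $\nu$ under $x\mapsto\min(k,\lfloor kx\rfloor/k)$ lie in $\mathcal P_c$, converge to $\nu$ as $k\to\infty$, and have no larger value of $m$. Since $F$ is continuous, we may assume that $\nu$ has finite support.

Form a list $x_1,\dots,x_\ell$ in which each positive atom $x$ of $\nu$ occurs $\lfloor\min(n,cp)\,\nu(\{x\})\rfloor$ times. Since $\nu((0,\infty))\le\min(1,1/c)$, we have $\ell\le\min(n,p)$. Moreover,
$$\frac1n\sum_{i\le\ell}\delta_{x_i}+\frac{n-\ell}n\delta_0\to\nu,\qquad \sum_{i\le\ell}(px_i)^{\alpha/2}\le v\,m(\nu). \tag{15}$$

If $a=\infty$, then $\nu=\delta_0$ and the list is empty. If $a<\infty$, then (2) gives $\mathbb P(t\le|\xi|<(1+\varepsilon)t)\sim\mathbb P(|\xi|\ge t)$ as $t\to\infty$, for every fixed $\varepsilon>0$. We can therefore choose $\varepsilon_n\to0$ so slowly that
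$$\mathbb P\big(\sqrt{px}\le|\xi|<(1+\varepsilon_n)\sqrt{px}\big)=e^{-(a+o(1))(px)^{\alpha/2}}$$
for each of the finitely many positive atoms $x$.

Let $\Gamma_n$ be the event that $\sqrt{px_i}\le|X_{ii}|<(1+\varepsilon_n)\sqrt{px_i}$ for all $i\le\ell$, and that every other entry of $X$ has modulus at most $K$. By (2), $np\,\mathbb P(|\xi|>K)\to0$. Independence and (15) then give
$$\mathbb P(\Gamma_n)\ge e^{-(a\,m(\nu)+o(1))v}.$$

On $\Gamma_n$, for large $n$, the only nonzero entries of $S$ are the $S_{ii}$ with $i\le\ell$, and $S_{ii}^2/p=x_i+o(1)$ uniformly. By (15), $\mu_S\to\nu$ along every sequence of realizations in $\Gamma_n$. Lemma 5 shows that $\Gamma_n\cap\Omega_n\subset\{\mu_X\in\mathcal O\}$ for large $n$. Hence
$$\mathbb P(\mu_X\in\mathcal O)\ge\mathbb P(\Gamma_n)-\mathbb P(\Omega_n^c).$$
The last term is superexponentially small at speed $v$. This proves (14) and completes the proof of Theorem 1. ∎

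**Remark.** The existence of the measure $F(\nu)$ is classical, but it also follows from Lemma 4(a). Given $\nu\in\mathcal P_c$, the finite approximations and lists above provide diagonal matrices $M_n$ with $\mu_{M_n}\to\nu$. Take $Y$ with standard Gaussian entries. By Lemma 4(a) and the continuity of $U$, any vague limit point $\mu$ of $\mathbb E\mu_{Y+M_n}$ satisfies $u_\mu=U_\nu$. Its mass is $\lim_{\eta\to\infty}i\eta\,U_\nu(i\eta)$, which equals $1$ by dominated convergence in (3). So [BG, DS] are needed only to identify the solution of (1) as a free convolution.
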